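\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\large\bf ORDERS OF MAGNITUDE AND LINEAR INDEPENDENCE\\
OF SYMMETRIC ELLIPTIC INTEGRALS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}\quad Carlson and Gustafson proved that the symmetric
elliptic integrals of the three kinds, together with $(xyz)^{-1/2}$, satisfy no
nontrivial linear relation over the field of rational functions. A simpler
proof is obtained by letting the variables move along a single curve. On this
curve no two terms of such a relation have the same order of magnitude, and so
the largest term cannot be cancelled. The orders are found by integrating
powers of the variable of integration. A separate argument extends the theorem
to algebraic coefficients.

\medskip
\noindent{\bf Key words.}\quad Elliptic integral, linear independence, order of
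magnitude

\medskip
\noindent{\bf AMS subject classifications.}\quad primary 33E05; secondary
33C75, 41A60

\section{Introduction}

Elliptic integrals can be reduced to elementary functions and three standard
integrals, and it is natural to ask whether any of the three is redundant. For
positive $x,y,z,p$ let
\[
w(t) = [(t+x)(t+y)(t+z)]^{-1/2}.
\]
The symmetric standard integrals of the first, second, and third kinds are
\begin{align}
R_F(x,y,z) &= \frac12\int_0^\infty w(t)\,dt, \label{RF}\\
R_D(x,y,z) &= \frac32\int_0^\infty \frac{w(t)}{t+z}\,dt, \label{RD}\\
R_J(x,y,z,p) &= \frac32\int_0^\infty \frac{w(t)}{t+p}\,dt. \label{RJ}
\end{align}
Carlson and Gustafson \cite[Thm.~1]{CG} showed that these three functions and
$(xyz)^{-1/2}$ are linearly independent over the rational functions of
$x,y,z,p$. As they point out, the corresponding statement for a different
choice of standard integrals is in \cite[Thm.~9.2-1]{C77}. Their theorem has
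recently been quoted in a study of zeros of Melnikov functions
\cite[Lemma~2.2]{Y}, and we know of no proof later than theirs.

The idea of proving independence by asymptotic behavior is taken from
\cite{CG}. The contribution here is a choice of limit that separates all four
functions at once, even if each is known only to within a bounded factor. The
estimates are listed in Section 2. They are proved in Section 3 by replacing
each sum by its larger term, an old device that is called tropical
approximation in \cite{B}. In Section 4 the theorem follows from the familiar
comparison of powers and logarithms \cite{H10}. Nothing is assumed about the
integrals except their definitions.

An Appendix, which plays no part in this proof, answers the question about
algebraic coefficients raised at the end of \cite[\S~4]{CG}.

\section{Results}

Fix any positive numbers $x_0,y_0,z_0,p_0$, and let $s\to\infty$ on the curve
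\begin{equation}\label{curve}
x = x_0s, \qquad y = y_0s^3, \qquad z = z_0s^2, \qquad p = p_0,
\end{equation}
so that $p\ll x\ll z\ll y$. We write $f\asymp g$, and say that $f$ has order
$g$, if $|f/g|$ lies between two positive constants for all large $s$. The
constants may depend on the curve, but not on $s$ or on the variable of
integration $t$. On this curve,
\begin{align}
R_F(x,y,z) &\asymp s^{-3/2}\ln s, \label{F}\\
R_D(x,y,z) &\asymp s^{-7/2}, \label{D}\\
R_J(x,y,z,p) &\asymp s^{-3}\ln s, \label{J}\\
(xyz)^{-1/2} &\asymp s^{-3}. \label{A}
\end{align}
Each exponent is an integer or half an odd integer, the logarithm is present or
absent, and each of the four combinations occurs exactly once.

\section{Proofs}

Estimate (\ref{A}) is immediate. A sum of two positive numbers lies between
the larger one and its double, and so for $t>0$ we have
\[
t+x\asymp\max(t,s), \quad t+z\asymp\max(t,s^2), \quad
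t+y\asymp\max(t,s^3), \quad t+p\asymp t+1.
\]
We split the range of integration at $s$, $s^2$, and $s^3$. The table shows the
orders of $w$ and of the three integrals on each piece.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc}
\text{interval} & w & \int w & \int w/(t+z) & \int w/(t+p)\\ \hline
(0,s)        & s^{-3}           & s^{-2}        & s^{-4}   & s^{-3}\ln s\\
(s,s^2)      & s^{-5/2}t^{-1/2} & s^{-3/2}      & s^{-7/2} & s^{-3}\\
(s^2,s^3)    & s^{-3/2}t^{-1}   & s^{-3/2}\ln s & s^{-7/2} & s^{-7/2}\\
(s^3,\infty) & t^{-3/2}         & s^{-3/2}      & s^{-9/2} & s^{-9/2}
\end{array}
\]
The upper right entry comes from $\int_0^s dt/(t+1)=\ln(s+1)$, and every other
entry in the last three columns comes from integrating a power of $t$. Since
the integrands are positive, each whole integral has the order of the largest
entry in its column. This proves (\ref{F}), (\ref{D}), and (\ref{J}).
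\qquad$\Box$

\section{Application to linear independence}

The proof in \cite{CG} removes $R_J$ by letting $p\to0$ and then lets
$z\to\infty$ with $x$ and $y$ fixed. In the second limit $3R_F$ and $zR_D$ have
the same leading term. One must therefore allow for cancellation, know the next
term of each expansion with a bound for the remainder, and finally use the fact
that $\sqrt{xy}$ is not rational. The expansions (cases J2, F1, and D1 of
\cite{CG}) are derived from matched approximations to the integrands. None of
these steps is needed on the curve (\ref{curve}).

\medskip
\noindent{\bf Theorem 1} (Carlson and Gustafson){\bf .}\quad
{\em Let $\alpha,\beta,\gamma,\delta$ be rational functions of $x,y,z,p$ with
real or complex coefficients. If
\begin{equation}\label{rel}
\alpha R_F(x,y,z)+\beta R_D(x,y,z)+\gamma R_J(x,y,z,p)+\delta\,(xyz)^{-1/2}=0
\end{equation}
for all positive $x,y,z,p$ at which the left side is defined, then
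$\alpha,\beta,\gamma,\delta$ all vanish identically.}

\medskip
\noindent{\bf Proof.}\quad After clearing denominators we may take
$\alpha,\beta,\gamma,\delta$ to be polynomials, and (\ref{rel}) then holds for
all positive $x,y,z,p$ by continuity. Delete the terms whose coefficients vanish
identically, and suppose that some terms remain. The product of their
coefficients is a nonzero polynomial, so it is nonzero at some point
$(x_0,y_0,z_0,p_0)$ with positive coordinates.

On the curve (\ref{curve}) each remaining coefficient is a polynomial in $s$
that is nonzero at $s=1$, and hence its order is an integral power of $s$. By
(\ref{F})--(\ref{A}) the four terms of (\ref{rel}), insofar as they are
present, have the respective orders
\[
s^{k+1/2}\ln s, \qquad s^{l+1/2}, \qquad s^m\ln s, \qquad s^n,
\]
where $k,l,m,n$ are integers. The ratio of any two of these tends to $0$ or
$\infty$. Dividing (\ref{rel}) by its term of largest order and letting
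$s\to\infty$, we get $1=0$, a contradiction.\qquad$\Box$

\appendix
\bigskip
\begin{center}
\Large\bf Appendix
\end{center}
\section*{Algebraic coefficients}

An algebraic coefficient can supply a factor $s^{1/2}$, and a further argument
is then required. We use the classical method of Abel and Liouville for
deciding whether the integral of an algebraic function is algebraic (see
\cite{H16}). Strong independence theorems are known for elliptic logarithms
(see, for example, \cite[Lemma~5.1]{BC}), and the following statement may be
familiar to specialists in another form.

\medskip
\noindent{\bf Theorem 2.}\quad
{\em Let $\alpha,\beta,\gamma,\delta$ be algebraic functions of $x,y,z,p$ that
are analytic on a nonempty connected open set $U\subset(0,\infty)^4$. If
{\rm(\ref{rel})} holds on $U$, then all four vanish identically.}

\medskip
\noindent{\bf Proof.}\quad By analyticity we may shrink $U$ whenever it is
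convenient. Rational operations and differentiation preserve algebraic
functions. So does restriction to a line, provided that the line passes through
a point where the leading coefficients of the defining polynomial equations are
nonzero. Such points are dense, and the lines below are chosen through them.

First, $R_F$ is not algebraic. An identity $\sum_j c_jR_F^{\,j}=0$ on $U$, with
polynomials $c_j$ not all zero, would hold for all positive values of the
variables by analyticity. On a curve chosen as in the proof of Theorem 1, the
orders of its nonzero terms would contain different powers of $\ln s$, and one
term would dominate the rest. Similarly, if $x,y,z$ are fixed, splitting
(\ref{RJ}) at $t=1$ shows that $R_J$ has order $\ln(1/p)$ as $p\to0$, and by
the same reasoning $R_J$ is not an algebraic function of $p$ on any interval.

If $\gamma\not\equiv0$, we contradict the last statement by solving (\ref{rel})
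for $R_J$ on a line parallel to the $p$-axis, where $R_F$ and $R_D$ are
constant. Thus $\gamma\equiv0$. If also $\beta\equiv0$, then $\alpha\equiv0$
because $R_F$ is not algebraic, and hence $\delta\equiv0$. It remains to
exclude a relation
\begin{equation}\label{ab}
R_D = aR_F+b
\end{equation}
with algebraic $a$ and $b$.

The operator $T=\partial_x+\partial_y+\partial_z$ acts on the integrands of
(\ref{RF}) and (\ref{RD}) in the same way as $d/dt$. Therefore
\[
TR_F=-\frac{1}{2\sqrt{xyz}}\,, \qquad TR_D=-\frac{3}{2z\sqrt{xyz}}\,.
\]
Applying $T$ to (\ref{ab}) shows that $(Ta)R_F$ is algebraic. Hence
$Ta\equiv0$ and $2Tb=(a-3/z)(xyz)^{-1/2}$. Now fix a point with distinct
$x,y,z$, and restrict $a$ and $b$ to the line $(x+t,\,y+t,\,z+t,\,p)$ for small
$|t|$. Then $a$ is constant, and $b$ is an algebraic function of $t$ with
\[
2b'(t)=\left(a-\frac{3}{t+z}\right)w(t).
\]
The right side lies in the field $\mathbb{C}(t,w)$, and so all conjugates of
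$b$ over this field have the same derivative. So does their arithmetic mean,
which has the form $q+rw$ with $q$ and $r$ rational in $t$. Since $w$ is not
rational, we may equate coefficients of $w$ to find
\begin{equation}\label{ode}
2r'-r\left(\frac1{t+x}+\frac1{t+y}+\frac1{t+z}\right)=a-\frac3{t+z}\,.
\end{equation}

A pole of $r$ with leading term $c(t-t_0)^{-m}$ would give the left side a pole
of order $m+1\ge2$, with leading coefficient $-2mc$ or $-(2m+1)c$. Thus $r$ is
a polynomial. If its leading term is $ct^n$, the left side is asymptotic to
$(2n-3)ct^{n-1}$ at infinity, whence $n\le1$. But the residues in (\ref{ode})
give $r(-x)=r(-y)=0$ and $r(-z)=3$, which is impossible for a polynomial of
degree at most one.\qquad$\Box$

\end{document}
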